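\documentclass[draftclsnofoot,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Dp}{\mathcal{D}_{\rm perm}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\md}{\ \mathrm{mod}\ }

\begin{document}
\title{Three-User MIMO Broadcast Channels with Delayed CSIT: Is the Permutation Bound Achievable?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With delayed transmitter channel state information (CSIT), the degrees of freedom (DoF) region of the MIMO broadcast channel has been known since 2011 for two users, but only in special cases for three. In those cases it equals the permutation outer bound of Vaze and Varanasi. We show that this bound is not always achievable with three users, and we find the missing constraint. For $M$ transmit antennas and $N_1\ge N_2\ge N_3$ receive antennas, we determine the DoF region whenever $M\le N_1+N_2$ or $M\ge N_1+N_2+N_3$. It is the permutation bound cut by at most one further inequality. This covers all but $N_3-1$ values of $M$, and every $M$ if some receiver has one antenna. For the remaining values we determine the region within a factor $9/8$. The converse holds for all codes, linear or not. It describes the transmit signal at an adaptively chosen finite precision, and charges both for the description and for the residual.
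\end{abstract}

\section{Introduction}

A transmitter that learns the channel too late to predict it can still work out what each receiver has overheard. Maddah-Ali and Tse (MAT) \cite{MAT} showed that this knowledge yields multiplexing gain, and they found the exact gain for single-antenna receivers when $M$ is at least the number of users. Real receivers have different numbers of antennas. For such receivers the value of stale feedback has remained open beyond two users.

\subsection{Background and Motivation}

Vaze and Varanasi \cite{VV} extended the MAT converse to arbitrary antenna numbers, with one inequality for each ordering of the users. They proved this permutation bound tight for two users. Building on Abdoli, Ghasemi and Khandani \cite{AGK}, they also proved it tight for three users with $N$ antennas each and $M\le 2N$. Zhang and Wang \cite{ZW} gave a three-user inner bound for arbitrary antenna numbers, which meets the permutation bound under additional conditions. Messages wanted by all users but one are treated in \cite{ZWWW}. To our knowledge, no better three-user outer bound has been published.

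Sharper converses are known for other networks with delayed CSIT \cite{LAS,KA,LTA}, but only for linear codes. They rest on a dichotomy: in each slot a receiver either can resolve the whole transmit vector, or obtains as many new equations as it has antennas. A general code may be resolvable at one signal level and not at another, so this rank argument does not apply to it.

Our way around this has a parallel in the study of finite-rate feedback by Xu, Andrews and Jafar \cite{XAJ}. They quantize the channel at a chosen precision, count the dimensions into which the residual interference spills, and subtract the cost of the description to obtain a \emph{net} DoF. We apply a similar accounting to the transmit vector, and use it in a converse. At the best precision, description cost plus spill equals the entropy that the receiver actually sees. The receiver can then recover the description, which restores the dichotomy level by level.

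\subsection{Summary of Main Result}

We begin with $(M,N_1,N_2,N_3)=(4,3,1,1)$, where the permutation bound allows a sum DoF of $28/9$ and the true value is $152/49$. The general result then takes two steps. First, we prove a new outer bound for every configuration (Theorem~\ref{th:outer}). Second, we give a scheme that meets it whenever $M\le N_1+N_2$ or $M\ge N_1+N_2+N_3$ (Theorem~\ref{th:region}). For $N_1+N_2<M<N_1+N_2+N_3$ we do not determine the region exactly, but we show that $8/9$ of the permutation bound is achievable.

The source of the loss is simple. Receivers 2 and 3 may each overhear an equation that would complete the data of receiver 1, without overhearing the \emph{same} equation. The permutation bound counts this as something that can be multicast to all three. In fact, either equation can serve only two receivers at a time. Superposing fresh symbols of different users repairs the defect, but only while the other users have enough fresh symbols to offer.

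\section{System Model}

We use the model of \cite{VV}. In slot $t$, receiver $k\in\{1,2,3\}$ observes
\[
\mathbf y_k[t]=\mathbf H_k[t]\mathbf x[t]+\mathbf z_k[t]\in\mathbb C^{N_k},\qquad \E\|\mathbf x[t]\|^2\le P .
\]
All channel and noise entries are i.i.d.\ $\mathcal{CN}(0,1)$. The input $\mathbf x[t]\in\mathbb C^M$ is any function of the independent uniform messages $W_1,W_2,W_3$ and of the channels up to slot $t-1$. Receivers know all channels. The DoF region $\cD$ is the closure of the set of limits $d_k=\lim_{P\to\infty}R_k(P)/\log P$ of achievable rates. Logarithms are to base 2.

We assume $N_k\le M\le N_1+N_2+N_3$; Section~\ref{sec:region} shows that this loses nothing. Throughout, $\{i,j,k\}=\{1,2,3\}$ and
\begin{gather*}
p_{ij}=\min(M,N_i+N_j),\qquad e_i=M-p_{jk},\qquad q_i=p_{ij}+p_{ik}-M,\\
s=(p_{12}+p_{13}+p_{23}-N_1-N_2-N_3-M)^+ .
\end{gather*}

\section{Background}

\subsection{The Permutation Bound}
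Let
\[
\tau(i,j,k)=\frac{d_i}{N_i}+\frac{d_j}{p_{ij}}+\frac{d_k}{M}.
\]
\begin{theorem}[\cite{VV}, Theorem 1]\label{th:VV}
$\cD$ is contained in the set $\Dp$ of $\mathbf d\ge0$ with $\tau(i,j,k)\le1$ for all six orderings. For arbitrary antenna numbers, the denominators are replaced by $\min(M,N_i)$, $p_{ij}$ and $\min(M,N_1+N_2+N_3)$.
\end{theorem}
We will need the slack in the two orderings that put user $i$ in the middle:
\[
\Delta_i=p_{ij}\bigl(1-\tau(j,i,k)\bigr)+p_{ik}\bigl(1-\tau(k,i,j)\bigr).
\]

\subsection{What Three Receivers Overhear}
Let $V_k$ be the row space of $\mathbf H_k[t]$ in $\Omega=\mathbb C^{1\times M}$. Almost surely $\dim(V_i+V_j)=p_{ij}$, $V_1+V_2+V_3=\Omega$, and $\dim(V_1\cap V_2\cap V_3)=(N_1+N_2+N_3-2M)^+$. The dimension formula gives
\begin{equation}\label{eq:dims}
\dim\bigl((V_i+V_j)\cap(V_i+V_k)\bigr)=q_i,\qquad \dim\bigl(V_i+(V_j\cap V_k)\bigr)=q_i-s .
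\end{equation}
Thus $s$ counts the dimensions that receivers $j$ and $k$ can each supply to receiver $i$, but only in different forms. From \eqref{eq:dims},
\begin{equation}\label{eq:order}
N_i+s\le q_i\le p_{ij}\le M .
\end{equation}

\section{Main Results}

\subsection{The $(4,3,1,1)$ Case}
Here $s=1$. The permutation bound allows $\mathbf d=(8/3,2/9,2/9)$, with sum $28/9$. Theorem~\ref{th:outer} below adds
\[
9d_1+19(d_2+d_3)\le32 ,
\]
which this point violates. Together with $\tau(1,2,3)\le1$, it limits the sum to $152/49$.

The scheme of Section~\ref{sec:scheme} attains this value at $\mathbf d=(132,10,10)/49$. Out of every 49 slots, 28 carry symbols of user 1 alone, and 5 superpose symbols of different users. Each of the pairs $\{1,2\}$ and $\{1,3\}$ is served in 6 slots, and all three users are served in the last 4.

\subsection{A New Outer Bound}
Let $\Lambda_m$ be the set of vectors in $\mathbb C^M$ whose real and imaginary parts are integers in $[-2^m,2^m)$, where $m\ge2$. Floors act on each real and imaginary part. Describing $X\in\Lambda_m$ with step size $2^a$ leaves a residual of about $2Na$ bits at an $N$-antenna receiver. So the received entropy is at most the cost of the description plus this spill, up to a constant. The next lemma shows that a suitable step size makes this nearly an equality.

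\begin{lemma}\label{lem:net}
Let $X\in\Lambda_m$ and let $U$ be any side information. Let $G$ be an $N\times M$ matrix, independent of $(X,U)$, with orthonormal rows and uniformly distributed row space. Put $Y=\lfloor GX\rfloor$. There is a scale $a=a(X,U)\in\{0,\dots,m+1\}$ such that $Q=(a,\lfloor2^{-a}X\rfloor)$ satisfies
\begin{align}
H(Y|U,G)&\ge H(Q|U)+2N\,\E[a]-c\log m,\label{eq:net1}\\
H(Q|Y,U,G)&\le c\log m,\label{eq:net2}
\end{align}
where $c$ depends only on $M$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:net}.\end{proof}

The collision estimate behind the lemma is the one used for projections of measures \cite{Kaufman,FH} and for aligned image sets \cite{DJ}. What matters here is that the descriptions recovered by different receivers are nested. The coarser one is therefore \emph{common} information, which lets us imitate intersections of subspaces in the manner of \cite{HRSV}.

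\begin{theorem}\label{th:outer}
Every $\mathbf d\in\cD$ satisfies, for $i=1,2,3$,
\begin{equation}\label{eq:new}
\Delta_i\ \ge\ \frac sM\left(d_i-\frac{p_{ik}d_j+p_{ij}d_k}{q_i}\right).
\end{equation}
\end{theorem}
\begin{proof}See Appendix~\ref{app:outer}.\end{proof}

\subsection{An Achievable Scheme}\label{sec:scheme}
The scheme has two kinds of slots. In a \emph{slot of type $S\subseteq\{1,2,3\}$}, each user in $S$ can cancel all interference. In a \emph{mixing slot} we do not ask this of any single user. We only designate some pairs as \emph{informed}, meaning that the two users could cancel the interference if they pooled their observations.

Mixing slots generalize the superposition used in \cite{MAT} for two antennas and three users. The bookkeeping extends the token methods of Wang \cite{Wang} and of Gatzianas, Georgiadis and Tassiulas \cite{GGT} for erasure channels.

Let $w_i$, $u_{ij}$ and $u_{123}$ be the fractions of time given to types $\{i\}$, $\{i,j\}$ and $\{1,2,3\}$. Let $\Theta$ be the fraction of mixing slots, and $y_{ij}\le\Theta$ the fraction in which $\{i,j\}$ is informed.

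\begin{lemma}\label{lem:scheme}
Suppose these fractions are nonnegative and $\Theta+\sum w_i+\sum u_{ij}+u_{123}\le1$. Then $\mathbf d\ge0$ is achievable if, for every ordering $(i,j,k)$,
\begin{align}
d_i&\le M(w_i+\Theta-y_{jk}),\label{c1}\\
d_i&\le Mw_i+p_{ij}y_{ij}+p_{ik}y_{ik},\label{c2}\\
d_i&\le p_{ij}(w_i+y_{ij}+u_{ik}),\label{c3}\\
d_i&\le (q_i-s)w_i+p_{ik}u_{ij}+p_{ij}u_{ik},\label{c4}\\
d_i&\le N_i(w_i+u_{ij}+u_{ik}+u_{123}).\label{c5}
\end{align}
\end{lemma}
\begin{proof}See Appendix~\ref{app:scheme}.\end{proof}

The next lemma reduces the choice of fractions to the choice of how much to mix. Write $r_i=d_i/M$.

\begin{lemma}\label{lem:mix}
Let $\mathbf d\in\Dp$, $0\le t_i\le\min(r_i,\Theta)$ and $y_{jk}=\Theta-t_i$. Then $\mathbf d$ is achievable if
\begin{enumerate}
\item[(a)] $p_{12}y_{12}+p_{13}y_{13}+p_{23}y_{23}=M\Theta$;
\item[(b)] for each pair $\{i,k\}$, either $p_{ij}y_{ij}\le Mt_i$ or $p_{jk}y_{jk}\le Mt_k$;
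\item[(c)] $s(r_i-t_i)+e_iy_{jk}\le\Delta_i$ for each $i$.
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix~\ref{app:mix}.\end{proof}

\subsection{The DoF Region}\label{sec:region}

\begin{theorem}\label{th:region}
Let $N_1\ge N_2\ge N_3$.
\begin{enumerate}
\item If $s=0$, and in particular if $M=N_1+N_2+N_3$, then $\cD=\Dp$.
\item If $M\le N_1+N_2$, then $\cD$ is the set of $\mathbf d\in\Dp$ with
\begin{equation}\label{eq:one}
\Delta_1\ge s\left(\frac{d_1-d_2}{M}-\frac{d_3}{p_{13}}\right).
\end{equation}
\item In every case, $\frac89\Dp\subseteq\cD\subseteq\Dp$.
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix~\ref{app:region}.\end{proof}

Part 1 is the MIMO counterpart of the three-user erasure theorem of \cite{Wang,GGT}. It also justifies our assumption on the antenna numbers. If $M>N_1+N_2+N_3$ or some $N_k>M$, switch off the surplus antennas. This leaves the bound of Theorem~\ref{th:VV} unchanged and gives $s=0$, so that bound is the DoF region.

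\begin{corollary}
For $(N_1,N_2,N_3)=(M-1,1,1)$ and $M\ge3$, the sum DoF is
\[
M-1+\frac{M+1}{M^3-M^2+1}.
\]
The permutation bound gives $M-1+4/(3M^2-4M+4)$, which is strictly larger for every $M\ge4$.
\end{corollary}
\begin{proof}
By symmetry take $d_2=d_3=D/2$. The constraints reduce to
\[
Md_1+(M-1)D\le M(M-1),\qquad \frac{d_1}{M}+\frac{3D}4\le1,\qquad (2M+1)d_1+(M^2+M-1)D\le2M^2 .
\]
Along the first boundary, the sum $M-1+D/M$ increases with $D$. Along the other two it decreases. The first meets the second at $D=4M/(3M^2-4M+4)$, and the third at $D=M(M+1)/(M^3-M^2+1)$. The two values agree at $M=3$, and the latter is smaller for $M\ge4$.
\end{proof}

\subsection{Design Guidelines}
Table~\ref{tab:regimes} collects the results. A single number, $s$, tells the designer whether mixing can help, and omitting it never costs more than $1/9$ of the DoF. The cost of the new constraint is most visible to the small receivers. In the corollary, their share at the sum-optimal point tends to $3/4$ of what the permutation bound promises as $M$ grows. Theorem~\ref{th:outer} gives the transmitter all past channels for free, so it also applies to any finite-rate feedback of those channels.

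\begin{table}[h]
\centering
\caption{DoF region for $N_1\ge N_2\ge N_3$}\label{tab:regimes}
\begin{tabular}{l|l|l}
\hline
Regime & DoF region & Mixing used\\
\hline
$s=0$, including $M\ge N_1+N_2+N_3$ & $\Dp$ & no\\
$s>0$ and $M\le N_1+N_2$ & $\Dp$ with \eqref{eq:one} & yes\\
$N_1+N_2<M<N_1+N_2+N_3$ & contains $\frac89\Dp$, satisfies \eqref{eq:new} & no\\
\hline
\end{tabular}
\end{table}

\appendices

\section{Proof of Lemma~\ref{lem:net}}\label{app:net}
Fix a value of $U$ and let $\rho$ be the conditional law of $X$. For $0\le b\le m+1$, let $D_b(x)$ be the dyadic cube of side $2^b$ containing $x$. Let $D_b^*(x)$ be the union of the $3^{2M}$ such cubes that touch it. Define
\[
\varphi(x)=\max_b\ \rho(D_b(x))\,2^{-2Nb},\qquad \psi_b(x)=\frac{\rho(D_b^*(x))}{\rho(D_b(x))},
\]
and let $a(x)$ be the least maximizer. Note that $\E\psi_b(X)\le\sum_D\rho(D^*)\le3^{2M}$.

For $v\ne0$, the ratio $\|Gv\|^2/\|v\|^2$ is $\mathrm{Beta}(N,M-N)$ distributed, or equals 1 if $N=M$. Hence $\Pr(\|Gv\|^2\le2N)=O(\|v\|^{-2N})$. Given $x'$, let $b\ge0$ be least such that all real coordinates of $x-x'$ are at most $2^b$ in size. Then $x'\in D_b^*(x)$ and $\Pr(\lfloor Gx\rfloor=\lfloor Gx'\rfloor)\le c_1 2^{-2Nb}$. Therefore
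\[
\E_G\,\rho\{x':\lfloor Gx'\rfloor=\lfloor Gx\rfloor\}\le c_1\varphi(x)\sum_b\psi_b(x).
\]
Jensen's inequality, applied first in $G$ and then in $X$, gives
\[
H(Y|G)\ge-\E\log\rho(D_a(X))+2N\,\E[a]-\log\bigl(c_13^{2M}(m+2)\bigr).
\]
The weights $\rho(D)/(m+2)$ form a probability distribution on pairs (scale, cube). So
\[
H(Q)\le-\E\log\rho(D_a(X))+\log(m+2),
\]
which proves \eqref{eq:net1}. Next, $H(Y|Q,G)\le2N\E[a]+O(1)$, and
\[
H(Q|Y,G)=H(Q)+H(Y|Q,G)-H(Y|G).
\]
This proves \eqref{eq:net2}. Finally, average over $U$.\hfill$\square$

\section{Proof of Theorem~\ref{th:outer}}\label{app:outer}
No ordering of the $N_k$ is used, so take $i=1$ and write $q=q_1$, $e=e_1$. Consider codes of length $n$ with vanishing error probability. All entropies are conditioned on all channels. We write $\lesssim$ for an inequality that holds up to $n\,O(\log\log P)+o(n)$, with constants independent of the code. We say that $A$ \emph{nearly determines} $B$ if $H(B|A)\lesssim0$.

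\emph{Step 1: Discretization.} Let $m=\lceil\log P\rceil$. Put $X[t]=\lfloor\mathbf x[t]\rfloor$ if this vector is in $\Lambda_m$, and $X[t]=0$ otherwise. The second case has probability $\pi\le1/P$. So the overflow $\lfloor\mathbf x[t]\rfloor-X[t]$ has entropy at most $1+\pi\,O(\log(2+P/\pi))=O(1)$.

For a subspace $U\subseteq\Omega$, let $G_U$ have orthonormal rows spanning $U$, with $G_\Omega=I$. We enhance receiver 1 by setting
\[
U_1=V_1+(V_2\cap V_3),\qquad U_2=V_2,\qquad U_3=V_3,\qquad U_{ij}=U_i+U_j=V_i+V_j .
\]
Each of these subspaces has a unitarily invariant law, so it is uniformly distributed. By \eqref{eq:dims}, $\dim U_1=q-s$. For a single user or a pair $S$, define
\[
Y_S[t]=\lfloor G_{U_S}X[t]\rfloor,\qquad Y_S=(Y_S[t])_{t\le n},\qquad F_S=H(Y_S|W_S).
\]

Given $Y_k[t]$ and the overflow, $\mathbf H_k[t]\mathbf x[t]$ is known within $O(\|\mathbf H_k[t]\|)$. The Gaussian entropy bound then shows that $\mathbf y_k[t]$ adds $O(1)$ bits per slot about the messages. By Fano's inequality, $Y_k$ nearly determines $W_k$. With the power constraint this gives
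\begin{equation}\label{eq:fano}
nR_k+F_k\lesssim H(Y_k)\lesssim n(\dim U_k)\log P .
\end{equation}

\emph{Step 2: Scales.} In slot $t$, apply Lemma~\ref{lem:net} to $U_S$, with side information consisting of $W_S$, $Y_S^{t-1}$ and the past channels. Because CSIT is delayed, $X[t]$ and this side information are independent of the present and future channels. We obtain scales $a_S[t]$ and descriptions $Q_S[t]$. Put
\[
\ell_S=2\sum_t\E\,a_S[t],\qquad J_S=\sum_tH(Q_S[t]\mid W_S,Y_S^{t-1}).
\]
Summing \eqref{eq:net1} gives
\begin{equation}\label{eq:F}
(\dim U_S)\,\ell_S+J_S\lesssim F_S .
\end{equation}
By \eqref{eq:net2}, $(W_k,Y_k)$ nearly determines $Q_k^n$. All scales together have entropy $nO(\log m)$, so we may treat them as known everywhere.

Define also
\[
\mu=2\sum_t\E\min(a_2[t],a_3[t]),\qquad \nu=2\sum_t\E\min(a_1[t],a_2[t],a_3[t]).
\]
We have $nR_k\lesssim H(X^n|W_i,W_j)$. Expand the right side by the chain rule. In each slot, first describe $Q_{ij}[t]$ and then the $2Ma_{ij}[t]$ remaining bits of $X[t]$. This gives $nR_k\lesssim J_{ij}+M\ell_{ij}$. For $k=1$ we may instead describe $Q_2[t]$ and $Q_3[t]$ first. Using \eqref{eq:F} and $p_{ij}\le M$, we conclude that
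\begin{equation}\label{eq:pair}
\frac{p_{ij}}M\,nR_k\lesssim F_{ij},\qquad nR_1\lesssim J_2+J_3+M\mu .
\end{equation}

\emph{Step 3: Layered descriptions.} Fix a slot. A \emph{profile} is a nondecreasing family of subspaces $A(b)$, $0\le b\le m$, that jumps only at $a_1,a_2,a_3$. Its subspaces are taken from a fixed finite list built from $V_1,V_2,V_3,\Omega$ by sums and intersections. Let
\[
\langle A\rangle=\bigl(\lfloor2^{-b}G_{A(b)}X\rfloor:\ b\in\{0,a_1,a_2,a_3\},\ b\le m\bigr).
\]
For the constant profile $U_S$, this is equivalent to $Y_S[t]$. Write $\dim(A\md B)=\dim A-\dim(A\cap B)$. We claim that
\begin{equation}\label{eq:layer}
H(\langle A\rangle\mid\langle B\rangle,\langle C\rangle)\le2\,\E\sum_{b=0}^m\dim\bigl(A(b)\md(B(b)+C(b))\bigr)+O(1).
\end{equation}

All subspaces in the list have bases that are polynomial in the channel. If one lies in a sum of others, Cramer's rule expresses its orthonormal basis through theirs. The coefficients are bounded by a ratio of nonzero polynomials in the real and imaginary parts of the channel. The logarithm of such a ratio has finite mean. Hence each such change of basis, at a fixed precision, costs $O(1)$ bits.

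Now process the points $b\in\{0,a_1,a_2,a_3\}$ in decreasing order. Let $b'$ be the previous point, starting from $b'=m+1$. Since $A(b)\subseteq A(b')$, the vector $G_{A(b)}X$ is already known to precision $O(2^{b'})$; at the start this follows from $X\in\Lambda_m$. Its component along $A(b)\cap(B(b)+C(b))$ is known to precision $2^b$, up to a change of basis. Each remaining dimension costs $2(b'-b)+O(1)$ bits. This proves \eqref{eq:layer}.

From here on, $\langle A\rangle$ denotes the sequence over all $n$ slots. By \eqref{eq:layer}, $(Y_i,Y_j)$ nearly determines $Y_{ij}$, so
\begin{equation}\label{eq:MI}
I(W_i,Y_i;W_j,Y_j)\lesssim F_i+F_j-F_{ij}.
\end{equation}

\emph{Step 4: Common information.} Let $K_k(b)=\Omega$ for $b\ge a_k$, and $K_k(b)=U_k$ for $b<a_k$. Then $(W_k,Y_k)$ nearly determines $\langle K_k\rangle$. Define
\[
A=K_1\cap K_2,\qquad B=K_1\cap K_3,\qquad C=A\cap B,\qquad D=K_2\cap K_3 .
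\]
By \eqref{eq:layer}, $\langle A\rangle$ is nearly determined by $(W_1,Y_1)$, and also by $(W_2,Y_2)$. Its entropy is therefore bounded by their mutual information. The same argument applies to $B$ and $D$, and \eqref{eq:MI} gives
\begin{equation}\label{eq:common}
\begin{gathered}
H(\langle A\rangle)\lesssim F_1+F_2-F_{12},\qquad H(\langle B\rangle)\lesssim F_1+F_3-F_{13},\\
H(\langle D\rangle)\lesssim F_2+F_3-F_{23}.
\end{gathered}
\end{equation}
Each of $\langle A\rangle$ and $\langle B\rangle$ nearly determines $\langle C\rangle$, so
\begin{equation}\label{eq:sub}
H(\langle C\rangle)+H(\langle A\rangle,\langle B\rangle)\lesssim H(\langle A\rangle)+H(\langle B\rangle).
\end{equation}

Let $\alpha_k=p_{1k}-N_k=\dim(U_1\md V_k)$ for $k=2,3$. We need three more dimensions:
\begin{align*}
\dim\bigl(U_1\md(V_2\cap V_3)\bigr)&=q-s-(N_2+N_3-p_{23})=\alpha_2+\alpha_3-e-s,\\
\dim\bigl(U_1\md(V_2+V_3)\bigr)&=e,\\
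\dim\bigl(U_1\md(U_1\cap V_2+U_1\cap V_3)\bigr)&=e+s .
\end{align*}
The third follows from the first by the dimension formula inside $U_1$, and it shows that $\alpha_k\ge e+s$. Since $U_1\subseteq K_1$, we have $\dim(U_1\md C)=\dim(U_1\md D)$. The values in each layer are as follows.
\begin{center}
\begin{tabular}{l|c|c}
Layer $b$ & $\dim(U_1\md C)$ & $\dim(U_1\md(A+B))$\\ \hline
$b\ge a_2,a_3$ & $0$ & $0$\\
$a_3\le b<a_2$ & $\alpha_2$ & $0$\\
$a_2\le b<a_3$ & $\alpha_3$ & $0$\\
$a_1\le b<\min(a_2,a_3)$ & $\alpha_2+\alpha_3-e-s$ & $e$\\
$b<\min(a_1,a_2,a_3)$ & $\alpha_2+\alpha_3-e-s$ & $e+s$
\end{tabular}
\end{center}
Summing \eqref{eq:layer} over the slots yields
\begin{align}
H(Y_1|\langle C\rangle),\ H(Y_1|\langle D\rangle)&\lesssim\alpha_2\ell_2+\alpha_3\ell_3-(e+s)\mu,\label{eq:resC}\\
H(Y_1|\langle A\rangle,\langle B\rangle)&\lesssim e\mu+s\nu.\label{eq:resAB}
\end{align}

\emph{Step 5: Two inequalities.} Put $\Gamma=F_2+F_3+\alpha_2\ell_2+\alpha_3\ell_3$. Bound $H(Y_1)$ once through $\langle C\rangle$ and once through $(\langle A\rangle,\langle B\rangle)$, and add the two bounds. By \eqref{eq:fano} and \eqref{eq:common}--\eqref{eq:resAB}, the terms $2F_1$ cancel and
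\begin{equation}\label{eq:I}
2nR_1+F_{12}+F_{13}+s(\mu-\nu)\lesssim\Gamma .
\end{equation}
Next bound $H(Y_1)$ through $\langle D\rangle$. By \eqref{eq:F}, $F_1\gtrsim(q-s)\ell_1\ge(q-s)\nu$. Hence
\begin{equation}\label{eq:II}
nR_1+(q-s)\nu+F_{23}+(e+s)\mu\lesssim\Gamma .
\end{equation}

Let $\lambda=s/q<1$. Add $1-\lambda$ times \eqref{eq:I} to $\lambda$ times \eqref{eq:II}. The terms in $\nu$ cancel:
\[
(2-\lambda)nR_1+(1-\lambda)(F_{12}+F_{13})+\lambda F_{23}+(s+\lambda e)\mu\lesssim\Gamma .
\]
Substitute \eqref{eq:pair} on the left, using $p_{23}=M-e$. On the right, use $\ell_k\lesssim(F_k-J_k)/N_k$ from \eqref{eq:F}. The result is
\[
\Bigl(2+\frac sM\Bigr)nR_1+(1-\lambda)\,n\,\frac{p_{12}R_3+p_{13}R_2}M\lesssim\sum_{k=2,3}\left[\frac{p_{1k}}{N_k}F_k-\Bigl(\frac{\alpha_k}{N_k}-\frac{s+\lambda e}M\Bigr)J_k\right].
\]
The terms in $J_k$ can be dropped, because $\alpha_k\ge e+s$ and $N_k\le M$. By \eqref{eq:fano}, $F_k\lesssim nN_k\log P-nR_k$. Divide by $n\log P$, and let $n\to\infty$ and then $P\to\infty$:
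\[
\Bigl(2+\frac sM\Bigr)d_1+\Bigl(1-\frac sq\Bigr)\frac{p_{12}d_3+p_{13}d_2}{M}\le p_{12}\Bigl(1-\frac{d_2}{N_2}\Bigr)+p_{13}\Bigl(1-\frac{d_3}{N_3}\Bigr).
\]
This is \eqref{eq:new}.\hfill$\square$

\section{Proof of Lemma~\ref{lem:scheme}}\label{app:scheme}
We ignore noise until the last step, and regard signals as linear forms in the information symbols. Let $\cY_i$ be the span of the forms received so far by user $i$. Let $\cK_i$ be the span of $\cY_i$ and the symbols of user $i$. User $i$ has decoded when $\cK_i/\cY_i=0$.

\emph{Step 1: Tokens.} We keep a list of \emph{tokens} that spans $\cK_i/\cY_i$. The list need not be independent. Each token is assigned to a \emph{class}, which is one of the following subspaces of the quotient:
\begin{itemize}
\item $\s F$, the whole quotient;
\item $\s B$, the image of $\cK_i\cap(\cK_j+\cK_k)$;
\item $\s P_j$ and $\s P_k$, the images of $\cK_i\cap\cK_j$ and $\cK_i\cap\cK_k$;
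\item $\s E=\s P_j\cap\s P_k$;
\item $\s T$, the image of $\cK_1\cap\cK_2\cap\cK_3$;
\item $\s 0$, the zero subspace.
\end{itemize}
They satisfy $\s0\subseteq\s T\subseteq\s E\subseteq\s P_j,\s P_k\subseteq\s B\subseteq\s F$. Later receptions preserve both the spanning property and class membership. A token can always be \emph{demoted} to a larger class.

\emph{Step 2: One slot.} Users \emph{load} vectors of $M$ tokens, and each loaded vector is \emph{lifted} to a vector of $M$ forms. The transmit vector $X$ is a linear combination of the lifts. Each user has \emph{read-outs}, which are vectors derived from $X$ that will replace its loaded tokens.

In a slot of type $S$, user $i\in S$ loads from $\s F$, $\s P_j$ or $\s T$, according as $S$ is $\{i\}$, $\{i,j\}$ or $\{1,2,3\}$. The lift is a representative with entries in $\bigcap_{l\in S}\cK_l$. The read-out is $X$.

In a mixing slot, every lift has entries in $\cK_i+\cK_j$ for every informed pair $\{i,j\}$. We fix such a splitting of each lift. By linearity $X=x_i^j+x_j^i$, where $x_i^j$ has entries in $\cK_i$ and $x_j^i$ has entries in $\cK_j$. User $i$ has two kinds of lifts.
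\begin{itemize}
\item A vector $v$ from $\s F$ is lifted to a representative in $\cK_i$. It contributes $v$ to $x_i^j$ and to $x_i^k$.
\item A vector from $\s B$ has a representative $v=z_j+z_k$ in $\cK_i$, with $z_j$ in $\cK_j$ and $z_k$ in $\cK_k$. Both $z_j$ and $z_k$ lie in all three pair sums. The lift $z_k=v-z_j$ contributes $v$ to $x_i^j$ and $0$ to $x_i^k$. The lift $z_j$ does the reverse.
\end{itemize}
The loading rules are as follows.
\begin{itemize}
\item If $jk$ is not informed, user $i$ loads one vector from $\s F$. With no informed pair, the read-out is its own contribution to $X$. If only $ij$ is informed, the read-out is $x_i^j$.
\item If exactly $ij$ and $ik$ are informed, user $i$ also loads one vector from $\s B$, with lift $z_j$. The read-outs are $x_i^j$ and $x_i^k-x_i^j$. The latter equals $x_j^i-x_k^i$, so it lies in $\s B$.
\item If $jk$ is informed, user $i$ loads one vector from $\s B$ for each informed pair containing $i$. For $ij$ the lift is $z_k$ and the read-out is $x_i^j$, and symmetrically for $ik$. These read-outs lie in $\s B$, because $X$ has entries in $\cK_j+\cK_k$.
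\end{itemize}

In every case the read-outs lie in the classes of the loaded tokens. Express the read-outs of user $i$ through its token list, and consider the square matrix of coefficients on its loaded tokens. Its determinant is a polynomial in the coefficients of the lifts. This polynomial is nonzero, as one sees by setting the coefficients of the other users' lifts to zero. Choose coefficients for which all three determinants are nonzero. Then the read-outs can replace the loaded tokens, and the lists still span. These choices use only past channels.

\emph{Step 3: Promotions.} Once the channel of the slot is known, replace each read-out $x$ by the tokens $gx$, with $g$ running through a basis of $\Omega$. After reception we have the following.
\begin{itemize}
\item[(i)] In a slot of type $S\ni i$, $gX$ vanishes in the quotient if $g\in V_i$. It lies in $\s P_j$ if $g\in V_i+V_j$. It lies in $\s T$ if $g\in V_i+(V_j\cap V_k)$, or if $j\in S$ and $g\in V_i+V_k$.
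\item[(ii)] If $ij$ is informed and $g\in V_i+V_j$, then $gx_i^j\in\s P_j$. For $g\in V_j$, use $gx_i^j=gX-gx_j^i\in\cK_j$. For $g\in V_i$, use $gx_i^j\equiv-gx_j^i$ modulo $\cY_i$.
\item[(iii)] If $X=x_i+x'$, with $x_i$ in $\cK_i$ and $x'$ in $\cK_j+\cK_k$, then $gx_i\in\s B$ for every $g$. The argument is that of (ii), since $V_1+V_2+V_3=\Omega$.
\end{itemize}
Choose a basis adapted to these subspaces. By \eqref{eq:dims}, the following numbers of tokens of user $i$ are promoted in one slot. The cases with $j$ and $k$ exchanged are symmetric.
\begin{center}
\begin{tabular}{l|l}
Slot & Promotions\\ \hline
type $\{i\}$ & $\s F\to\s0$: $N_i$;\ \ $\s F\to\s T$: $q_i-s-N_i$;\ \ $\s F\to\s E$: $s$;\\
 & $\s F\to\s P_j$: $p_{ij}-q_i$;\ \ $\s F\to\s P_k$: $p_{ik}-q_i$\\
type $\{i,j\}$ & $\s P_j\to\s0$: $N_i$;\ \ $\s P_j\to\s T$: $p_{ik}-N_i$\\
type $\{1,2,3\}$ & $\s T\to\s0$: $N_i$\\
no pair informed & $\s F\to\s B$: $M$\\
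only $ij$ informed & $\s F\to\s P_j$: $p_{ij}$;\ \ $\s F\to\s B$: $M-p_{ij}$\\
only $ij,ik$ informed & $\s F\to\s P_j$: $p_{ij}$;\ \ $\s F\to\s P_k$: $M-p_{ij}$;\ \ $\s B\to\s P_k$: $q_i$\\
$jk$ informed & $\s B\to\s P_j$: $p_{ij}$ if $ij$ is informed; likewise for $ik$
\end{tabular}
\end{center}
The row ``only $ij,ik$ informed'' needs one more remark. There each $g$ gives the two tokens $gx_i^j$ and $g(x_i^k-x_i^j)$. If $g$ lies in both $V_i+V_j$ and $V_i+V_k$, replace them by $gx_i^j$ and $gx_i^k$. If $g$ lies only in $V_i+V_k$, replace the first by $gx_i^k$. The span is unchanged.

\emph{Step 4: Flows.} It suffices to treat rational parameters. For each user, form a network on its classes. The promotions, weighted by the time fractions, are edge capacities, and demotions have infinite capacity. The sink side of a finite cut between $\s F$ and $\s0$ is closed under passing to smaller classes. So it is generated by $\s B$, by $\{\s P_j,\s P_k\}$, by $\s P_j$, by $\s P_k$, by $\s E$, by $\s T$, or by $\s0$. From the table, the capacities of these cuts are, in order, the right sides of \eqref{c1}, of \eqref{c2}, of \eqref{c3} in its two versions, of \eqref{c4} plus $sw_i$, of \eqref{c4}, and of \eqref{c5}. By the max-flow min-cut theorem there is a rational flow of value $d_i$.

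Take a round of $L$ slots, with $L$ such that all slot counts and flows are integers. Start with a basis of each user's symbols in $\s F$, and add $2ML$ zero tokens to every class so that no class runs short. Execute the slots of a round. Then undo by demotion the promotions that the flow does not use, and perform the demotions that it does use. The count in $\s F$ falls by $Ld_i$, the count in $\s0$ rises by $Ld_i$, and all other counts are restored.

Repeat this for $\kappa$ rounds, with $\kappa Ld_i$ symbols for user $i$. The number of tokens left outside $\s0$ does not depend on $\kappa$, and we send these one per slot. All users then decode almost surely, and the extra slots are negligible as $\kappa\to\infty$.

\emph{Step 5: Noise.} Scale each slot to meet the power constraint. For fixed $\kappa$, each receiver obtains its symbols with a noise variance that is almost surely finite and independent of $P$. Discard the blocks in which this variance exceeds a large constant, and code across blocks. This achieves DoF arbitrarily close to $\mathbf d$.\hfill$\square$

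\section{Proof of Lemma~\ref{lem:mix}}\label{app:mix}
Put $w_i=r_i-t_i$, so that \eqref{c1} holds with equality. By (a),
\begin{equation}\label{eq:exc}
Mw_i+p_{ij}y_{ij}+p_{ik}y_{ik}=d_i+e_iy_{jk},
\end{equation}
so \eqref{c2} holds. It remains to divide the time $L=1-\Theta-\sum w_i$ among the $u$'s. Define
\[
\bar u_{ik}=L+w_j-\frac{d_j}{N_j},\qquad l^i_{ik}=\frac{d_i}{p_{ij}}-w_i-y_{ij},\qquad l_{ik}=\max(l^i_{ik},l^k_{ik}).
\]
If all the time is used, \eqref{c3} and \eqref{c5} say exactly that $l_{ik}\le u_{ik}\le\bar u_{ik}$. We have
\[
\bar u_{ik}-l^i_{ik}=1-\tau(j,i,k)\ge0 .
\]
Also $p_{ij}l^i_{ik}\ge Mt_i-p_{ij}y_{ij}$, so $l_{ik}\ge0$ by (b).

\emph{Case 1: $\sum\bar u\le L$.} Take $u=\bar u$, and give the remaining time to $u_{123}$. By \eqref{eq:exc}, the right side of \eqref{c4} equals $d_i+\Delta_i-sw_i-e_iy_{jk}$. This is at least $d_i$ by (c).

\emph{Case 2: $\sum\bar u>L$.} We show below that $\sum l\le L$. We can then choose $l\le u\le\bar u$ with $\sum u=L$ and $u_{123}=0$. In that case \eqref{c5} implies \eqref{c4}, by \eqref{eq:order}.

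By \eqref{eq:order}, $p_{ij}$ and $p_{ik}$ lie in $[N_i,M]$ and have sum at least $N_i+M$. Convexity of $1/x$ gives
\begin{equation}\label{eq:cvx}
\frac1{p_{ij}}+\frac1{p_{ik}}\le\frac1{N_i}+\frac1M .
\end{equation}
Suppose first that one user $i$ attains the maximum in both $l_{ij}$ and $l_{ik}$. By \eqref{eq:exc}, $w_i+y_{ij}+y_{ik}\ge d_i/M$. Then \eqref{eq:cvx} gives $l_{ij}+l_{ik}\le d_i/N_i-w_i$. Adding $l_{jk}\le\bar u_{jk}$ gives $\sum l\le L$.

Otherwise we may relabel the users so that the maxima are $l^1_{12}$, $l^2_{23}$ and $l^3_{13}$. Then
\[
\sum l=\sigma-\sum w-\sum y,\qquad \sigma=\frac{d_1}{p_{13}}+\frac{d_2}{p_{12}}+\frac{d_3}{p_{23}} .
\]
Since $\sum y\ge\Theta$ by (a), it suffices to show that $\sigma\le1$. Let $\epsilon_{ij}=1/p_{ij}-1/M\ge0$. By \eqref{eq:cvx},
\begin{align*}
\tau(1,2,3)-\sigma&\ge d_1\epsilon_{12}-d_3\epsilon_{23},\\
\tau(2,3,1)-\sigma&\ge d_2\epsilon_{23}-d_1\epsilon_{13},\\
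\tau(3,1,2)-\sigma&\ge d_3\epsilon_{13}-d_2\epsilon_{12}.
\end{align*}
The three added terms and the three subtracted terms have the same product. So the right sides cannot all be negative, and $\sigma\le1$.\hfill$\square$

\section{Proof of Theorem~\ref{th:region}}\label{app:region}
\emph{Part 1.} Apply Lemma~\ref{lem:mix} with $\Theta=0$. The converse is Theorem~\ref{th:VV}.

\emph{Part 3.} If $\mathbf d\in\frac89\Dp$, then $\Delta_i\ge(p_{ij}+p_{ik})/9\ge2(N_i+s)/9$. Also
\[
sr_i\le\frac89\cdot\frac{sN_i}{N_i+s}\le\frac{2(N_i+s)}9 .
\]
So Lemma~\ref{lem:mix} applies with $\Theta=0$.

\emph{Part 2.} Here $p_{12}=M$, $e_3=0$ and $q_1=p_{13}$. Thus \eqref{eq:one} is \eqref{eq:new} for $i=1$, which proves the converse.

Now let $\mathbf d\in\Dp$ satisfy \eqref{eq:one}. We first bound the slacks from below. For $i=2,3$, let $k$ be the remaining user other than 1. Then
\[
\Delta_i\ge p_{1i}\bigl(\tau(i,1,k)-\tau(1,i,k)\bigr)=d_i\frac{p_{1i}-N_i}{N_i}-d_1\frac{p_{1i}-N_1}{N_1}.
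\]
Since $N_i\le N_1\le M$ and $p_{1i}-N_1\ge s$, it follows that
\begin{equation}\label{eq:weak}
\Delta_i\ge s(r_i-r_1)^+,\qquad i=2,3 .
\end{equation}
Moreover,
\begin{equation}\label{eq:strong}
\Delta_1\ge M\bigl(\tau(2,3,1)-\tau(2,1,3)\bigr)=\frac{e_1d_3}{p_{23}},\qquad\text{and likewise}\quad \Delta_2\ge\frac{e_2d_3}{p_{13}} .
\end{equation}

Set $t_3=\min(r_1,r_3)$. Let $\Theta\ge\min(r_1,r_2)$ solve
\begin{equation}\label{eq:theta}
p_{23}(\Theta-r_1)^++p_{13}(\Theta-r_2)^+=Mt_3 ,
\end{equation}
and set $t_i=\min(r_i,\Theta)$ for $i=1,2$. Either $\Theta\ge r_1$, or $\Theta=r_2+Mt_3/p_{13}$. In both cases $t_3\le t_1\le\Theta$.

Equation \eqref{eq:theta} reads $p_{23}y_{23}+p_{13}y_{13}=Mt_3$, which is condition (a) of Lemma~\ref{lem:mix}. It also gives (b): both $p_{13}y_{13}$ and $p_{23}y_{23}$ are at most $Mt_3\le Mt_1$. We check (c) for each user.
\begin{itemize}
\item For user 3, $e_3=0$ and $s(r_3-t_3)\le\Delta_3$ by \eqref{eq:weak}.
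\item For $i\in\{1,2\}$ with $\Theta\ge r_i$, we have $t_i=r_i$ and $p_{jk}y_{jk}\le Mt_3\le d_3$. So (c) follows from \eqref{eq:strong}.
\item If $\Theta<r_2$, then $y_{13}=0$ and $\Theta\ge r_1$. So $s(r_2-\Theta)\le\Delta_2$ by \eqref{eq:weak}.
\item If $\Theta<r_1$, then $y_{23}=0$ and $t_3\le\Theta<r_1$. Hence $t_3=r_3$ and $\Theta=r_2+d_3/p_{13}$. Condition (c) for user 1 is then exactly \eqref{eq:one}.
\end{itemize}
By Lemma~\ref{lem:mix}, $\mathbf d$ is achievable.\hfill$\square$

\end{document}
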